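\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bt}{\mathbf{t}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\title{Recovering a Galois cover from its specialization set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, under the abc-conjecture, that a regular Galois extension of $\Qq(T)$ is determined up to a change of variable by the set of its specializations, provided its group is non-solvable, or has order greater than 336, or its genus is at least 14. This conditionally answers a question of D\`ebes, K\"onig, Legrand, and Neftin for all but finitely many ramification types. In particular, a hyperelliptic curve of genus at least 9 is determined by the set of its quadratic twists with a non-trivial rational point. For all but finitely many almost simple groups, we also show that one specialization set contains another only in the case of a rational pullback, and we describe the intersection of any two specialization sets. For this, we deduce from the abc-conjecture that rational points are not Zariski dense on a large class of product-quotient surfaces.
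\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $G$ be a non-trivial finite group and $E/\Qq(T)$ a \emph{regular $G$-extension}, that is, a Galois extension of group $G$ in which $\Qq$ is algebraically closed. Each $t \in \Pp^1(\Qq)$ which is not a branch point gives a Galois number field $E_t$, the \emph{specialization} of $E$ at $t$. We write $\Sp(E)$ for the set of these fields. By Hilbert's irreducibility theorem, most $E_t$ have group $G$, and this is the main source of Galois realizations of non-solvable groups over $\Qq$.

K\"onig and Legrand \cite{KL19} studied the size of $\Sp(E)$. Extending work of Granville \cite{Gra07}, they showed that it has density zero among all $G$-extensions of $\Qq$ when there are at least 7 branch points, under the abc-conjecture and the lower bound of the Malle conjecture. For $G=\Zz/2\Zz$ and genus at least 2, density zero is now known unconditionally \cite{BT26}. The present paper is about the information that $\Sp(E)$ carries.

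\subsection{The main question}

Say that $E_1/\Qq(T)$ is a \emph{rational pullback} of $E_2/\Qq(T)$ if it is obtained from it by a substitution $T \mapsto R(T)$, with $R \in \Qq(T)$ non-constant. Then all but finitely many fields in $\Sp(E_1)$ lie in $\Sp(E_2)$. If $\deg R=1$, the two extensions are \emph{isomorphic}. The following question comes from \cite{Deb18, DKLN18}. It is recalled, and left open, in the introduction of \cite{KL19}, which describes it as even more fundamental than the problems on the size of $\Sp(E)$.

\begin{question} \label{ques}
Does $\Sp(E)$ determine $E/\Qq(T)$ up to isomorphism?
\end{question}

The difficulty is that $\Sp(E)$ is only a set of fields: it does not record which value of $t$ gave which field. We work under the same diophantine hypothesis as \cite{Gra07, KL19}.

\vspace{2mm}
\noindent
{\bf The abc-conjecture.} {\it If $a+b=c$ in coprime positive integers, then $c \ll_\epsilon \mathrm{rad}(abc)^{1+\epsilon}$ for each $\epsilon>0$, where $\mathrm{rad}$ denotes the product of the prime divisors.}

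\subsection{Equality of specialization sets}

\begin{theorem} \label{thm:intro_1}
Assume the abc-conjecture. Let $E_1/\Qq(T)$ and $E_2/\Qq(T)$ be non-trivial regular Galois extensions such that $\Sp(E_1)$ and $\Sp(E_2)$ differ by a finite set. Suppose one of them, of group $G$ and genus $g$, satisfies one of these conditions:

\noindent
{\rm (a)} $G$ is not solvable,

\noindent
{\rm (b)} $|G|>336$,

\noindent
{\rm (c)} $g \geq 14$,

\noindent
{\rm (d)} $G=\Zz/2\Zz$ and $g \geq 9$.

\noindent
Then the two extensions are isomorphic.
\end{theorem}

Nothing is assumed about the number of branch points or their fields of definition. In particular, the theorem covers the three-point realizations of simple groups which come from the rigidity method. Some restriction is needed, since the conclusion fails in genus 1 (see \S\ref{sec:dioph}). For $|G| \geq 4$, we prove a quantitative statement. Here $H$ is the usual height, so that there are $\asymp B^2$ rational numbers with $H(t) \leq B$.

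\begin{theorem} \label{thm:intro_2}
Assume the abc-conjecture. Let $E_1/\Qq(T)$ and $E_2/\Qq(T)$ be non-isomorphic regular $G$-extensions of genera $g_1 \leq g_2$, with $|G| \geq 4$ and $g_2 \geq 12$. Then, for some $\eta>0$,
$$|\{t \in \Qq \, : \, H(t) \leq B, \ E_{1,t} \in \Sp(E_2)\}| = O(B^{2-\eta}).$$
\end{theorem}

\noindent
Theorem \ref{thm:main} is a more precise version, which also allows $g_1>g_2$.

\subsection{Inclusions and intersections}

For large simple groups, we obtain much more. Recall that $G$ is \emph{almost simple} if $S \subseteq G \subseteq \mathrm{Aut}(S)$ for a non-abelian simple group $S$.

\begin{theorem} \label{thm:intro_3}
Assume the abc-conjecture. For all but finitely many almost simple groups $G$, any two regular $G$-extensions $E_1/\Qq(T)$ and $E_2/\Qq(T)$ have the following properties.

\noindent
{\rm (a)} The set $\Sp(E_1) \setminus \Sp(E_2)$ is finite if and only if $E_1$ is a rational pullback of $E_2$.

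\noindent
{\rm (b)} There are finitely many triples $(C,R_1,R_2)$, where $C$ is a $\Qq$-curve of genus at most 1 and $R_1,R_2 : C \to \Pp^1$ are non-constant maps along which $E_1$ and $E_2$ have the same pullback, such that all but finitely many $G$-extensions in $\Sp(E_1) \cap \Sp(E_2)$ are of the form $E_{1,R_1(c)}$ with $c \in C(\Qq)$.
\end{theorem}

\noindent
The groups allowed include the large symmetric and alternating groups and the Monster. An explicit criterion is given in \S\ref{ssec:simple}.

\subsection{Comparison with previous results}

Earlier methods separate two specialization sets by local invariants, such as inertia groups and residue fields at branch points \cite{Leg15, KLN19}, by passing to a quotient of $G$ \cite{KL18}, or by counting, when one extension has many more branch points than the other \cite[\S3.3]{KL19}. These invariants do not determine the extension. For example, if $P$ is separable of odd degree, then every quadratic field is everywhere locally a specialization of $\Qq(T)(\sqrt{P(T)})$ \cite[\S6.3]{KL19}. In \cite{Deb18}, the passage from specializations to pullbacks is made through a working hypothesis.

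Our starting point is that an equality $E_{1,t_1}=E_{2,t_2}$ gives a rational point on a surface, and that this point reduces to one of finitely many special points modulo every ramified prime. The abc-conjecture guarantees that there are many such primes. If the inertia groups have many conjugates, this alone confines the points to a curve (\S\ref{sec:large}). In general, it lowers their height enough for the determinant method \cite{BP89, HB02, Sal23} to apply (\S\ref{sec:general}).

The theorems above are conditional; the abc-conjecture enters only through Lemma \ref{lem:disc}(b) and (c). Even under it, we do not settle Question \ref{ques} in general for solvable groups of order at most 336 in genus at most 13.

\subsection{Diophantine aspects}

Case (d) of Theorem \ref{thm:intro_1} says that a hyperelliptic curve of genus at least 9 is determined by the set of its quadratic twists with a non-trivial rational point (Corollary \ref{coro:hyper}). Theorem \ref{thm:intro_3}(b) comes from the following case of the Bombieri--Lang conjecture.

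\begin{theorem} \label{thm:intro_4}
Assume the abc-conjecture. Let $X_1 \to \Pp^1$ and $X_2 \to \Pp^1$ be regular Galois covers over $\Qq$ of group $G$ and genera $g_1,g_2 \geq 2$. Let $G$ act diagonally on $X_1 \times X_2$, and let $e_z$ be the order of the stabilizer of a geometric point $z$. If
$$\sum_z (e_z-1)^2 < 2(g_1-1)(g_2-1),$$
then the $\Qq$-rational points of $(X_1 \times X_2)/G$ are not Zariski dense.
\end{theorem}

\section{Basics} \label{sec:basics}

After fixing notation in \S\ref{ssec:notation}, we compare heights with discriminants in \S\ref{ssec:disc} and collect counting results in \S\ref{ssec:count}. The surfaces used throughout the paper are introduced in \S\ref{ssec:surfaces}.

\subsection{General notation} \label{ssec:notation}

For $t \in \Pp^1(\Qq)$, let $\bt=(u,v)$ be coprime integer coordinates of $t$. Set $H(t)=\max(|u|,|v|)$ and $h(t)=\log H(t)$. Implied constants may depend on the extensions under consideration and on $\epsilon$. The order of $G$ is always denoted by $n$, and $n \geq 2$.

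A subset of $\Qq$ is \emph{thin} if it lies in a finite union of points and of sets
$$\{t \in \Qq \, : \, \Psi(t,Y) \text{ has a rational root}\},$$
with $\Psi \in \Qq[T,Y]$ irreducible and $\deg_Y \Psi \geq 2$. The integers in a thin set have density zero. Given a regular $G$-extension $E/\Qq(T)$ and a number field $F$, the $t$ such that $[E_t:\Qq]<n$ or $E_t=F$ form a thin set. See \cite[Chapter 3]{Ser92}.

\subsection{Discriminants of specializations} \label{ssec:disc}

Let $E/\Qq(T)$ be a regular $G$-extension of genus $g$. Let $\Phi_j \in \Zz[U,V]$ be the primitive irreducible forms whose zeros are the branch points, and let $e_j$ be the corresponding ramification indices. Set
$$\Delta=\prod_j \Phi_j^{\,n(1-1/e_j)}, \qquad \rho=\deg \Delta=2g-2+2n.$$
If $t$ is not a branch point, set $D(t)=|d_{E_t}|^{n/[E_t:\Qq]}$, where $d_{E_t}$ is the discriminant of $E_t$. We use Beckmann's theorem (\cite[Proposition 4.2]{Bec91}; see also \cite[Theorem 2.2]{KL19}).

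\begin{theorem} \label{thm:beck}
For all primes $p$ outside a finite set depending only on $E$, and all $t \in \Pp^1(\Qq)$ which are not branch points, $p$ divides at most one of the integers $\Phi_j(\bt)$. If it divides none, it is unramified in $E_t$. If it divides $\Phi_j(\bt)$, its ramification index in $E_t$ is $e_j/\gcd(e_j,v_p(\Phi_j(\bt)))$.
\end{theorem}

\begin{lemma} \label{lem:disc}
{\rm (a)} There is an integer $c \geq 1$, independent of $t$, such that $D(t)$ divides $c\,\Delta(\bt)$. In particular, $\log D(t) \leq \rho\, h(t)+O(1)$.

\noindent
{\rm (b)} Under the abc-conjecture, $\log D(t) \geq (2g-2-\epsilon)h(t)-O(1)$.

\noindent
{\rm (c)} Under the abc-conjecture, if $\infty$ is not a branch point, then $\log D(t) \geq \rho\, h(t)-O(1)$ on a set of positive integers $t$ of positive density.
\end{lemma}

\begin{proof}
Let $e(p)$ be the ramification index of $p$ in $E_t$. If $p \nmid n$, then $v_p(D(t))=n(1-1/e(p))$, and $v_p(D(t))$ is bounded in terms of $n$ for every $p$. So (a) follows from Theorem \ref{thm:beck}.

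Let $\Phi=\prod_j \Phi_j$. For a non-exceptional prime $p$ dividing $\Phi_j(\bt)$, one has $1/e(p) \leq v_p(\Phi_j(\bt))/e_j$. Hence
$$\frac{1}{n}\log D(t) \geq \log \mathrm{rad}(\Phi(\bt))-\sum_j \frac{1}{e_j}\log|\Phi_j(\bt)|-O(1).$$
The abc-conjecture gives $\mathrm{rad}(\Phi(\bt)) \gg H(t)^{\deg \Phi-2-\epsilon}$, by a theorem of Elkies and Langevin (see \cite[Theorem 5]{Gra98}). This proves (b).

By \cite[Theorem 1]{Gra98}, the abc-conjecture also implies that $\Phi(t,1)$ is a fixed integer times a squarefree integer for a positive proportion of the positive integers $t$. For these $t$, Theorem \ref{thm:beck} gives $D(t) \gg |\Delta(t,1)|$, which proves (c).
\end{proof}

\subsection{Points of bounded height} \label{ssec:count}

Part (a) of the next theorem is proved in \cite{BCN23}; for bounded $k$, it is due to Heath-Brown \cite{HB02}. Part (b) is a case of \cite[Theorem 1.3]{Wal15}, which refines a theorem of Salberger \cite{Sal23}. Heights are projective heights.

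\begin{theorem} \label{thm:det}
{\rm (a)} An irreducible curve of degree $k$ in $\Pp^2_\Qq$ has $O(k^{2+\epsilon}B^{2/k+\epsilon})$ rational points of height at most $B$. The constant depends only on $\epsilon$.

\noindent
{\rm (b)} Let $S \subset \Pp^3_\Qq$ be an irreducible surface of degree $k$. For each $B \geq 1$, there is a form over $\Qq$ of degree $O_S(B^{3/(2\sqrt{k})})$ which does not vanish on $S$, but vanishes at all rational points of $S$ of height at most $B$.
\end{theorem}

We deduce a uniform version of Hilbert's irreducibility theorem, by a substitution which goes back to \cite{SZ95}.

\begin{lemma} \label{lem:hit}
Fix $k,K \geq 1$. Let $\Psi \in \Qq[T,Y]$ be irreducible of degree at most $k$, with $\deg_Y \Psi \geq 2$. Then $\Psi$ has $O(B^{1+\epsilon})$ zeros $(t,y) \in \Qq^2$ with $H(t) \leq B$ and $H(y) \leq B^K$, uniformly in $\Psi$.
\end{lemma}

\begin{proof}
Let $M>k$ be an integer. The polynomial $\Psi(T,Y-T^M)$ is irreducible, of degree between $2M$ and $kM$. It vanishes at $(t,y+t^M)$, which has projective height at most $2B^{M+K}$. Apply Theorem \ref{thm:det}(a) with $M$ large.
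\end{proof}

\subsection{Product-quotient surfaces} \label{ssec:surfaces}

Let $E_1/\Qq(T)$ and $E_2/\Qq(T)$ be regular $G$-extensions, with associated covers $f_i : X_i \to \Pp^1$. Define $g_i$, $\Delta_i$, $\rho_i$, $D_i$ as in \S\ref{ssec:disc}. A \emph{coincidence} is a pair $(t_1,t_2) \in \Qq^2$ of non-branch points such that $E_{1,t_1}$ and $E_{2,t_2}$ are the same field of degree $n$. Set
$$\mathcal{T}=\{t \in \Qq \, : \, E_{1,t} \in \Sp(E_2)\}.$$
Up to a thin set, $\mathcal{T}$ is the set of first coordinates of coincidences. If $\Sp(E_1) \setminus \Sp(E_2)$ is finite, then $\Qq \setminus \mathcal{T}$ is thin.

For $\alpha \in \mathrm{Aut}(G)$, let $G$ act on $W=X_1 \times X_2$ by $\sigma(x_1,x_2)=(\sigma x_1,\alpha(\sigma)x_2)$, and let $Y_\alpha$ be the quotient. It is a normal, geometrically integral surface, with a finite map $\pi : Y_\alpha \to \Pp^1 \times \Pp^1$ of degree $n$. Let $\mathcal{O}_\alpha \supset \Qq[t_1,t_2]$ be the coordinate ring of $\pi^{-1}(\mathbb{A}^2)$. Part (a) below is a form of the twisting lemma of \cite{Deb99}.

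\begin{lemma} \label{lem:twist}
{\rm (a)} Every coincidence lifts to a rational point of some $Y_\alpha$.

\noindent
{\rm (b)} Let $\Gamma \subset Y_\alpha$ be an irreducible $\Qq$-curve whose image contains a coincidence. If $t_1 : \Gamma \to \Pp^1$ has degree 1, then $E_1$ is a rational pullback of $E_2$.
\end{lemma}

\begin{proof}
(a) Choose $x_i \in X_i(\overline{\Qq})$ above $t_i$. The formula $\tau(x_i)=\varphi_i(\tau)^{-1}x_i$ defines epimorphisms $\varphi_i : \mathrm{Gal}(\overline{\Qq}/\Qq) \to G$ with the same kernel. So $\varphi_2=\alpha \circ \varphi_1$ for some $\alpha$, and the orbit of $(x_1,x_2)$ is Galois stable.

(b) The fibre of $W$ above the generic point of $\Gamma$ is a $G$-torsor over $\Qq(T)$, which the first projection identifies with $\mathrm{Spec}\, E_1$. The second projection therefore gives an equivariant $\Qq$-morphism $\psi : X_1 \to X_2$. If $\psi$ were constant, its value would be fixed by $G$, and $t_2$ would be a branch point everywhere on $\Gamma$. So $f_2 \circ \psi=R \circ f_1$ with $R$ non-constant. The resulting map from the pullback of $E_2$ along $R$ to $E_1$ is an equivariant map of Galois algebras of group $G$, hence an isomorphism.
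\end{proof}

\begin{lemma} \label{lem:curves}
Suppose $E_1$ is not a rational pullback of $E_2$, and fix $k,K \geq 1$. Let $C \subset \mathbb{A}^2_\Qq$ be a curve of degree at most $k$, let $\gamma \in \mathrm{PGL}_2(\Qq)$, and let $B \geq 2$. Consider the $m \in \Qq$ with $H(m) \leq B$ such that $C$ contains a coincidence $(\gamma(m),t_2)$ whose coordinates have height at most $B^K$. Their number is $O(B^{1+\epsilon})$, uniformly in $C$ and $\gamma$.
\end{lemma}

\begin{proof}
In each $Y_\alpha$, the curve $\pi^{-1}(C)$ has at most $nk$ components $\Gamma$. A component on which $t_1$ is constant accounts for at most one $m$. By Lemma \ref{lem:twist}, it remains to count rational points on components with $2 \leq [\Qq(\Gamma):\Qq(t_1)] \leq nk$.

Fix generators $y_1,\dots,y_N$ of the algebra $\mathcal{O}_\alpha$. For some integer $0 \leq \nu \leq N(nk)^2$, the function $y=\sum_j \nu^j y_j$ generates $\Qq(\Gamma)$ over $\Qq(t_1)$. Each of these finitely many functions satisfies a fixed monic equation over $\Qq[t_1,t_2]$. So $y$ has height $B^{O(1)}$ at the points being counted. Eliminating $t_2$ shows that the irreducible relation on $\Gamma$ between $m=\gamma^{-1}(t_1)$ and $y$ has bounded degree. Its degree in $y$ is at least 2, so Lemma \ref{lem:hit} applies.
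\end{proof}

\section{Results for arbitrary groups} \label{sec:general}

This section proves Theorems \ref{thm:intro_1} and \ref{thm:intro_2}. We keep the notation of \S\ref{ssec:surfaces}.

\subsection{Statement of the main result}

\begin{theorem} \label{thm:main}
Assume the abc-conjecture. Suppose $g_2 \geq 2$ and $E_1$ is not a rational pullback of $E_2$.

\noindent
{\rm (a)} If
\begin{equation} \label{eq:cond}
\frac{\rho_1}{\rho_2}\Big(\frac{1}{n}+\frac{2}{g_2-1}\Big)<\frac{4}{9},
\end{equation}
then $\mathcal{T}$ has $O(B^{2-\eta})$ elements of height at most $B$, for some $\eta>0$.

\noindent
{\rm (b)} If $g_1 \leq g_2$, and either $n=2$ and $g_2 \geq 9$, or $n=3$ and $g_2 \geq 14$, then $\Qq \setminus \mathcal{T}$ is not thin.

\noindent
In both cases, $\Sp(E_1) \setminus \Sp(E_2)$ is infinite.
\end{theorem}

\subsection{Explicit cases}

To treat all non-solvable groups, we need to know the covers of small genus.

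\begin{lemma} \label{lem:bring}
Let $X \to \Pp^1$ be the cover attached to a regular $G$-extension of genus $g$.

\noindent
{\rm (a)} If $g \leq 1$, then $n \leq 48$.

\noindent
{\rm (b)} If $g \leq 5$ and $G$ is not solvable, then $X$ is $\Qq$-isomorphic to Bring's curve
$$\textstyle \sum x_i=\sum x_i^2=\sum x_i^3=0 \quad \text{in } \Pp^4,$$
and $G$ is $A_5$ or $S_5$, acting by permutation of the coordinates.
\end{lemma}

\begin{proof}
(a) If $g=0$, the anticanonical embedding gives $G \subset \mathrm{GL}_3(\Qq)$, so $n \leq 48$. If $g=1$, a subgroup of index at most 2 acts by translations by rational torsion points of the Jacobian. Mazur's theorem \cite{Maz77} then gives $n \leq 32$.

(b) By (a) and the Hurwitz bound $n \leq 84(g-1)$, one has $g \geq 2$ and $n \leq 336$. So $G$ contains one of the perfect groups $A_5$, $\mathrm{SL}_2(5)$, $\mathrm{PSL}_2(7)$, $\mathrm{SL}_2(7)$. Moreover, $G$ acts faithfully on $H^0(X,\Omega^1) \cong \Qq^g$. Now $\mathrm{GL}_5(\Qq)$ has no element of order 7, and faithful rational representations of $\mathrm{SL}_2(5)$ and $A_5$ have dimension at least 8 and 4, respectively. Hence $A_5 \subseteq G$ and $g \in \{4,5\}$.

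If $g=5$, the Riemann--Hurwitz formula forces $X \to X/A_5$ to have ramification indices $(3,3,5)$, so an element of order 5 has exactly two fixed points. This is impossible: by Galois conjugation, all four primitive fifth roots of unity occur as its eigenvalues on tangent spaces at fixed points.

So $g=4$, and $H^0(X,\Omega^1)$ is the standard representation of $A_5$. The curve is not hyperelliptic, since $A_5$ does not act faithfully on a conic over $\Qq$. Its canonical model is thus cut out by a unique quadric and by a cubic which is unique modulo the quadric. As $A_5$ is perfect, both can be taken invariant, so they are the power sums.

Finally, $A_5$ has index at most 4 in $\mathrm{Aut}(X)$ by the Hurwitz bound, and is therefore normal. Its centralizer acts on differentials by scalars, hence trivially on the canonical model. So $\mathrm{Aut}(X)=S_5$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:intro_1} and \ref{thm:intro_2} under Theorem \ref{thm:main}]
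Suppose $g_1 \leq g_2$ and $g_2 \geq 2$. If $E_1$ is the pullback of $E_2$ along $R$, then $X_1$ covers $X_2$ with degree $\deg R$, and the Riemann--Hurwitz formula gives $\deg R=1$. Furthermore, $\rho_1 \leq \rho_2$, so \eqref{eq:cond} holds if $n \geq 4$ and $g_2 \geq 12$, and also if $n \geq 23$ and $g_2 \geq 6$. This proves Theorem \ref{thm:intro_2}.

In Theorem \ref{thm:intro_1}, each extension has infinitely many specializations with the full group. So each Galois group embeds into the other, and both are isomorphic to $G$. We may assume $g_1 \leq g_2$. Cases (c) and (d) follow from Theorem \ref{thm:main} and the previous paragraph. In cases (a) and (b), one has $n \geq 60$, so we are done if $g_2 \geq 6$. This inequality holds in case (b), by Lemma \ref{lem:bring}(a) and the Hurwitz bound. If it fails in case (a), the two covers are isomorphic by Lemma \ref{lem:bring}(b).
\end{proof}

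\subsection{Proof of Theorem \ref{thm:main}}

The proof has three parts. The last assertion of the theorem follows from (a) and (b), because a thin set has $O(B^{1+\epsilon})$ elements of height at most $B$. Set
$$\ell=g_2-1, \qquad a=(\ell+n)\rho_1, \qquad b=\ell\rho_2, \qquad w=(\ell+2n)\rho_1=2a-\ell\rho_1.$$

\subsubsection{Forms with a large common divisor}

For $k \geq 1$, let $\mathcal{V}_k$ be the $\Qq$-span of the forms of bidegree $(ka,kb)$ on $\Pp^1 \times \Pp^1$ which are divisible by $\Delta_1^i\Delta_2^{k\ell-i}$ for some $0 \leq i \leq k\ell$.

Choose bases of the binary forms of degrees $ka$ and $kb$ adapted to the filtrations by powers of $\Delta_1$ and $\Delta_2$. The graded pieces have dimensions at most $\rho_1$ and $\rho_2$. So at most $\rho_1\rho_2\, k\ell(k\ell+1)/2$ products of basis elements lie outside $\mathcal{V}_k$, and
\begin{equation} \label{eq:dim}
\dim \mathcal{V}_k \geq k^2bw/2-O(k).
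\end{equation}

Let $c$ be as in Lemma \ref{lem:disc}(a) for both extensions. Fix a basis of $\mathcal{V}_k$ made of forms $P=c^{k\ell}\Delta_1^i\Delta_2^{k\ell-i}P'$, where $P'$ has integer coefficients. Let $(t_1,t_2)$ be a coincidence and $D=D_1(t_1)=D_2(t_2)$. Since $b=2\ell(\ell+n)$, Lemma \ref{lem:disc} gives
$$b\,h(t_2) \leq (\ell+n+\epsilon)\log D+O(1), \qquad \log D \leq \rho_1h(t_1)+O(1).$$
In particular,
\begin{equation} \label{eq:heights}
h(t_2) \ll h(t_1)+1.
\end{equation}
As $a+n\rho_1=w$, we also get, for every $P$ in the basis and every $\epsilon>0$,
\begin{equation} \label{eq:gcd}
\frac{P(\bt_1,\bt_2)}{D^{k\ell}} \in \Zz, \qquad \frac{|P(\bt_1,\bt_2)|}{D^{k\ell}} \ll_k H(t_1)^{k(w+\epsilon)}.
\end{equation}

\subsubsection{Proof of (a)}

Let $\phi$ be the rational map on $\Pp^1 \times \Pp^1$ defined by $\mathcal{V}_1$, and $S$ the closure of its image. The map $\phi$ is birational onto $S$, because $\mathcal{V}_1$ contains $\Delta_1^\ell$ times every form of bidegree $(n\rho_1,b)$. The forms in $\mathcal{V}_1$ generate the $\ell$-th power of the ideal sheaf $(\Delta_1,\Delta_2)$, and $(\Delta_1,\Delta_2)$ defines a complete intersection of length $\rho_1\rho_2$. So $\phi$ is a morphism on its blow-up, and
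$$\deg S=2ab-\ell^2\rho_1\rho_2=bw.$$
By \eqref{eq:gcd}, a coincidence with $H(t_1) \leq B$ is mapped to a point of height $O(B^{w+\epsilon})$.

Fix $\alpha$. Let $Y'$ be the normalization of $S$ in $\Qq(Y_\alpha)$, and $\mathcal{L}$ the pullback of $\mathcal{O}(1)$ to $Y'$. Then $\mathcal{L}$ is ample and $(\mathcal{L}^2)=nbw$. A very ample power $\mathcal{L}^{\otimes j}$, followed by a general projection, gives a birational morphism from $Y'$ onto a surface $S' \subset \Pp^3_\Qq$ of degree $j^2nbw$. Write the birational map $Y_\alpha \dashrightarrow S'$ as $(z_0:\dots:z_3)$, with $z_i \in \mathcal{O}_\alpha$.

Consider the coincidences with $H(t_1) \leq B$ which lift to $Y_\alpha(\Qq)$. Apart from those on a fixed curve, they give points of $S'$ of height $O(B^{j(w+\epsilon)})$. By Theorem \ref{thm:det}(b), these points are zeros of a form $A$ which does not vanish on $S'$ and has degree $O(B^\theta)$, where
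$$\theta=\frac{3(w+\epsilon)}{2\sqrt{nbw}}.$$
The left-hand side of \eqref{eq:cond} equals $w/(nb)$, so $\theta<1$ for small $\epsilon$. The norm of $A(z_0,\dots,z_3)$ is a non-zero polynomial in $t_1,t_2$ of degree $O(B^\theta)$. Taking all $\alpha$ together, we find that the coincidences with $H(t_1) \leq B$ lie on irreducible plane curves whose degrees $k_i$ satisfy $\sum k_i \ll B^\theta$.

By \eqref{eq:heights} and Theorem \ref{thm:det}(a), the curves with $k_i>1/\epsilon$ contain $O(B^{2\theta+O(\epsilon)})$ of these coincidences in total. By Lemma \ref{lem:curves}, the other curves account for $O(B^{\theta+1+\epsilon})$ values of $t_1$. For small $\epsilon$, both exponents are less than 2. This proves (a).

\subsubsection{Proof of (b)}

For $n=2$ and $\rho_1=\rho_2$, condition \eqref{eq:cond} never holds. To gain more, we restrict to specializations which ramify at two prescribed primes. Then $t_2$, as well as $t_1$, lies in a bounded number of classes modulo these primes.

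We may assume that $\infty$ is a branch point of neither extension. Suppose that $\Qq \setminus \mathcal{T}$ is thin. Fix a small $\eta>0$, let $Q$ be large, and set $B=Q^\eta$.

\vspace{1mm}
\noindent
\emph{Step 1: a lattice.} Choose two distinct branch points of $E_1$, with minimal forms $\Phi_1$ and $\Phi_2$ (possibly equal). By Chebotarev's theorem, there are $\gg Q^2/\log^2 Q$ pairs of distinct primes $q_1,q_2 \in [Q,2Q]$ such that $\Phi_i(T,1)$ has a root $r_i$ modulo $q_i$. For each pair, choose such roots and set
$$\Lambda=\{(u,v) \in \Zz^2 \, : \, u \equiv r_iv \bmod q_i \text{ for } i=1,2\}.$$
Suppose $\Lambda$ contains a non-zero vector $\mathbf{u}$ of norm at most $Q^{1-\eta}$. We may take $\mathbf{u}$ primitive, and $q_i$ divides $\Phi_i(\mathbf{u})$. If $\Phi_1(\mathbf{u})=0$, then $\mathbf{u}$ represents the first branch point, and $\Phi_2(\mathbf{u})$ is a non-zero bounded integer. This is impossible for large $Q$. Hence $\Phi_1(\mathbf{u}) \neq 0$, and likewise $\Phi_2(\mathbf{u}) \neq 0$. So each $\mathbf{u}$ occurs for $O(1)$ pairs, and only $O(Q^{2-2\eta})$ pairs admit such a vector.

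Fix any other pair. As $\det \Lambda \leq 4Q^2$, the lattice $\Lambda$ has a basis $\mathbf{v}_0,\mathbf{v}_1$ of vectors of norm $O(Q^{1+\eta})$. For $m=m_0/m_1$ in lowest terms, set $(u,v)=m_0\mathbf{v}_0+m_1\mathbf{v}_1$ and $\gamma(m)=u/v$. If $H(m) \leq B$, then $H(\gamma(m)) \ll Q^{1+2\eta}$.

\vspace{1mm}
\noindent
\emph{Step 2: congruent coincidences.} Lift $r_i$ to a root $\tilde{r}_i \in \Zz_{q_i}$. The linear forms $(u-\tilde{r}_iv)/q_i$ and $v$ are coordinates on $\Lambda \otimes \Zz_{q_i}$. Since $2B^2<Q$, each of them vanishes modulo $q_i$ for at most one $m$ of height at most $B$. For all other such $m$, the pair $(u,v)$ is primitive and $v_{q_i}(\Phi_i(u,v))=1$ for $i=1,2$. So $q_1$ and $q_2$ ramify in $E_{1,\gamma(m)}$, by Theorem \ref{thm:beck}.

Lemma \ref{lem:hit}, applied after the substitution $\gamma$, shows that $\gamma(m)$ lies in a fixed thin set for only $O(B^{3/2})$ of these $m$. So $\gg B^2$ of them give coincidences $(t_1,t_2)$ with $t_1=\gamma(m)$. For these, $q_i$ divides $\Delta_2(\bt_2)$. Hence $t_2$ is $q_i$-integral and lies in one of $O(1)$ classes modulo $q_i$. By the pigeonhole principle, there are $\alpha$ and a set $\mathcal{M}$ of $\gg B^2$ points of $Y_\alpha(\Qq)$ above such coincidences, with distinct values of $m$, on which $(t_1,t_2)$ is constant modulo $q_1$ and modulo $q_2$.

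\vspace{1mm}
\noindent
\emph{Step 3: a determinant.} Fix a basis $z_1,\dots,z_n$ of $\Qq(Y_\alpha)$ over $\Qq(t_1,t_2)$ consisting of elements integral over $\Zz[t_1,t_2]$. There is a fixed $N$ such that $(v_1v_2)^Nz_j$ takes integer values of size $Q^{O(1)}$ on $\mathcal{M}$, where $v_i$ is the denominator of $t_i$. As $P$ runs through the basis of $\mathcal{V}_k$, the functions
\begin{equation} \label{eq:functions}
z_j\,P(t_1,1;t_2,1) \in \mathcal{O}_\alpha
\end{equation}
are linearly independent over $\Qq$. Their number is $s=n \dim \mathcal{V}_k$.

Evaluate them at $s$ points of $\mathcal{M}$, with one row for each point. Multiply each row by
$$v_1^{ka+N}v_2^{kb+N}\big((q_1q_2)^{n-1}/D\big)^{k\ell}.$$
This factor is a unit at $q_1$ and $q_2$, since $n$ is prime and so $v_{q_i}(D)=n-1$. By \eqref{eq:gcd} with $\epsilon=\eta$, the new matrix has integer entries. If its determinant $\delta$ is non-zero, then
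\begin{equation} \label{eq:upper}
\frac{\log|\delta|}{s\log Q} \leq k\big(w+2\ell(n-1)+O(\eta)\big)+O(1),
\end{equation}
once $Q$ is large in terms of $k$ and $\eta$. The implied constants here do not depend on $k$ or $\eta$.

Let $q \in \{q_1,q_2\}$, and let $r,r' \in \Zz$ be the common residues of $t_1,t_2$ modulo $q$. Before scaling, each column is a $\Zz$-linear combination of the columns of values of $z_j(t_1-r)^i(t_2-r')^{i'}$, which are divisible by $q^{i+i'}$. By multilinearity, $v_q(\delta)$ is at least the sum of the first $s$ terms of the non-decreasing sequence in which each integer $\nu \geq 0$ occurs $n(\nu+1)$ times. The $i$-th term of this sequence is at least $\sqrt{2i/n}-2$. With \eqref{eq:dim}, this gives
$$v_q(\delta) \geq s\Big(\frac{2}{3}\sqrt{2s/n}-2\Big) \geq s\Big(\frac{2}{3}k\sqrt{bw}-O(1)\Big).$$
We use this for both primes and compare with \eqref{eq:upper}. Taking $\eta$ small, then $k$ large, then $Q$ large, we obtain $\delta=0$, provided
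\begin{equation} \label{eq:num}
w+2\ell(n-1)<\frac{4}{3}\sqrt{bw}.
\end{equation}

\vspace{1mm}
\noindent
\emph{Step 4: conclusion.} Since $\rho_1 \geq 2n-2$, one has $w \geq 2\ell(n-1)$. In this range, $\sqrt{w}+2\ell(n-1)/\sqrt{w}$ increases with $w$. So it is enough to check \eqref{eq:num} for $\rho_1=\rho_2=2(\ell+n)$. After division by $b$, it becomes
$$1+\frac{2n}{\ell}-\frac{4}{3}\sqrt{1+\frac{2n}{\ell}}+\frac{n-1}{\ell+n}<0.$$
The left-hand side decreases with $\ell$. It is less than $-0.03$ for $(n,\ell)=(2,8)$ and less than $-0.02$ for $(n,\ell)=(3,13)$. So \eqref{eq:num} holds.

Thus all the determinants vanish, and some non-zero linear combination of the functions \eqref{eq:functions} vanishes on $\mathcal{M}$. Its norm defines a plane curve containing $\pi(\mathcal{M})$, of degree bounded independently of $Q$. By \eqref{eq:heights}, Lemma \ref{lem:curves} applies with $K=O(1/\eta)$ and gives $|\mathcal{M}|=O(B^{3/2})$. This contradicts $|\mathcal{M}| \gg B^2$. \qed

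\section{Results for groups with large conjugacy classes} \label{sec:large}

This section proves Theorems \ref{thm:intro_3} and \ref{thm:intro_4}. For $\alpha \in \mathrm{Aut}(G)$ and $z \in W(\overline{\Qq})$, let $e_z$ be the order of the stabilizer of $z$ under the action of \S\ref{ssec:surfaces}. This stabilizer is cyclic, and it is trivial outside a finite set $Z$. Set
$$\Sigma_\alpha=\sum_{z \in Z}(e_z-1)^2.$$

\subsection{An unconditional inequality}

Let $y \in Y_\alpha(\Qq)$ lie above a pair $(t_1,t_2)$ of non-branch points. The Galois conjugates of a lift $(x_1,x_2)$ of $y$ lie in its $G$-orbit, and $G$ acts freely on both $x_i$. Hence $E_{1,t_1}=E_{2,t_2}$, and we may set $D(y)=D_1(t_1)=D_2(t_2)$.

\begin{theorem} \label{thm:ineq}
Let $a,b>0$ be real numbers with $2ab>\Sigma_\alpha$. Then all $y \in Y_\alpha(\Qq)$ outside a proper Zariski closed subset satisfy
$$\log D(y) \leq a\,h(t_1)+b\,h(t_2)+O(1).$$
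\end{theorem}

The proof, in \S\ref{ssec:proof_ineq}, treats $D(y)$ as a generalized greatest common divisor in the sense of \cite{Sil05}. Bounding such a quantity by the Riemann--Roch theorem is a known device; see \cite[Theorem 3.1]{GFP23}.

\begin{corollary} \label{coro:crit}
Assume the abc-conjecture and $g_2 \geq 2$.

\noindent
{\rm (a)} If $\Sigma_\alpha<2(g_1-1)(g_2-1)$, then $Y_\alpha(\Qq)$ is not Zariski dense.

\noindent
{\rm (b)} If $\Sigma_\alpha<\rho_1(g_2-1)$ for all $\alpha$, and $\Sp(E_1) \setminus \Sp(E_2)$ is finite, then $E_1$ is a rational pullback of $E_2$.
\end{corollary}

\noindent
Part (a) is Theorem \ref{thm:intro_4}.

\begin{proof}
(a) Take $a=(1-\epsilon)(g_1-1)$ and $b=(1-\epsilon)(g_2-1)$ with $\epsilon$ small. Outside the exceptional set, Theorem \ref{thm:ineq} and Lemma \ref{lem:disc}(b) give $\log D(y) \leq (1-\epsilon/2)\log D(y)+O(1)$. So $D(y)$ is bounded, and then so are $h(t_1)$ and $h(t_2)$.

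(b) We may assume $\infty$ is not a branch point of $E_1$. Let $\mathcal{N}$ be the set of integers given by Lemma \ref{lem:disc}(c) for $E_1$. Repeat the argument with $a=(1-\epsilon)\rho_1/2$ and the same $b$. It shows that the rational points above coincidences with $t_1 \in \mathcal{N}$ lie on finitely many curves. If $E_1$ is not a rational pullback of $E_2$, these $t_1$ form a thin set, by Lemma \ref{lem:twist}. As $\Qq \setminus \mathcal{T}$ is thin, $\mathcal{N}$ is then thin, although it has positive density.
\end{proof}

\subsection{Almost simple groups} \label{ssec:simple}

For any finite group $G$, set
$$\kappa(G)=\max_I \sum_{J \subseteq I} \frac{1}{[G:N_G(J)]},$$
where $I$ runs through the cyclic subgroups of $G$ and $J$ through the subgroups of $I$ of prime order.

\begin{lemma} \label{lem:kappa}
{\rm (a)} One has $\Sigma_\alpha \leq \kappa(G)\rho_1\rho_2$ for all $\alpha$.

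\noindent
{\rm (b)} If $G$ is almost simple and $m$ is the least degree of a faithful permutation representation of $G$, then $\kappa(G) \leq m^{-1/2}$.
\end{lemma}

\begin{proof}
(a) Let $e(x_i)$ be the ramification index at $x_i \in X_i(\overline{\Qq})$, so that $\sum_{x_i}(e(x_i)-1)=\rho_i$. For $z=(x_1,x_2)$, one has $(e_z-1)^2 \leq (e(x_1)-1)(e(x_2)-1)$. Moreover, $e_z=1$ unless the stabilizers of $x_1$ and $x_2$ share a subgroup $J$ of prime order. Stabilizers are cyclic, so a given $J$ fixes a proportion at most $1/[G:N_G(J)]$ of each fibre of $f_2$. Sum over these fibres and over $x_1$.

(b) The socle of $G$ normalizes no subgroup $J$ of prime order. So $G$ acts faithfully on the conjugates of $J$, and $[G:N_G(J)] \geq m$. If the order of an element of $S_m$ has $k$ distinct prime factors, then $m$ is at least their sum, which is at least $k^2$. So each sum defining $\kappa(G)$ has at most $\sqrt{m}$ terms.
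\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro_3}]
Both genera are at least 2 by Lemma \ref{lem:bring}(a), and the Hurwitz bound gives $\rho_i \leq 170(g_i-1)$. By Lemma \ref{lem:kappa}(a), the inequality in Corollary \ref{coro:crit}(b) holds if $\kappa(G)<1/170$, and the one in Corollary \ref{coro:crit}(a) holds if $\kappa(G)<1/14450$. Both are satisfied once $m>14450^2$. Since $|G| \leq m!$, this excludes only finitely many almost simple groups. Part (a) follows.

For (b), the rational points of the surfaces $Y_\alpha$ lie on finitely many irreducible curves. A curve with finitely many rational points, or on which $t_1$ or $t_2$ is constant, contributes finitely many fields. By Faltings' theorem, the normalization $C$ of each remaining curve has genus at most 1. Let $R_1,R_2$ be its two projections to $\Pp^1$. The fibre of $W$ above its generic point is the pullback of both $E_1$ and $E_2$. Lemma \ref{lem:twist}(a) completes the proof.
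\end{proof}

\subsection{Proof of Theorem \ref{thm:ineq}} \label{ssec:proof_ineq}

Decreasing $a$ and $b$ slightly, we may take them rational. Let $k$ be a large integer with $ka,kb \in \Zz$, and set $\mathcal{L}=f_1^*\mathcal{O}(ka) \boxtimes f_2^*\mathcal{O}(kb)$. This line bundle on $W$ carries a natural action of $G$.

\subsubsection{An auxiliary section}

Over $\overline{\Qq}$, the sheaf $(f_i)_*\mathcal{O}_{X_i}$ is a sum of terms $V \otimes \mathcal{E}_V$, where $V$ runs through the irreducible representations of $G$ and $\mathcal{E}_V$ is a vector bundle of rank $\dim V$. So $V$ has multiplicity $j\dim V+O(1)$ in $H^0(X_i,f_i^*\mathcal{O}(j))$, and
$$\dim H^0(W,\mathcal{L})^G=k^2nab+O(k).$$

At $z \in Z$, choose local parameters on $X_1$ and $X_2$ on which the stabilizer acts by faithful characters. There are $M^2/(2e_z)+O(M)$ invariant monomials of degree less than $M$. An invariant section vanishes to the same order along the orbit of $z$, which has $n/e_z$ elements. Therefore, vanishing to order $M_z=kn(e_z-1)$ at every $z \in Z$ imposes at most
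$$\sum_{z \in Z}\frac{M_z^2}{2n}+O(k)=\frac{k^2n\Sigma_\alpha}{2}+O(k)$$
linear conditions on invariant sections. Since $2ab>\Sigma_\alpha$, there is a non-zero solution $\xi$ for $k$ large. The space of solutions is Galois stable, so we may take $\xi$ defined over $\Qq$. Fix $k$ and $\xi$.

\subsubsection{Its values}

Let $y \in Y_\alpha(\Qq)$ lie above non-branch points $t_1,t_2$ and outside the image of the zero locus of $\xi$. Lift $y$ to $x \in W(F)$, where $F=E_{1,t_1}$. The vectors $\bt_1,\bt_2$ trivialize the fibre of $\mathcal{L}$ at $x$, so $\xi(x)$ is a non-zero number. It is rational, because $\xi$ is invariant and the conjugates of $x$ lie in its $G$-orbit. The section $\xi$ satisfies a monic bihomogeneous equation over the ring of forms on $\Pp^1 \times \Pp^1$. Hence $\xi(x)$ has bounded denominator, and
\begin{equation} \label{eq:size}
\log|\xi(x)| \leq ka\,h(t_1)+kb\,h(t_2)+O(1).
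\end{equation}

\subsubsection{Conclusion}

Choose a multiple $N$ of $n$, independent of $y$, with the following properties. The covers, the action, and $\xi$ extend to smooth projective models over $\Zz[1/N]$. The points of $Z$ are defined over a field unramified outside $N$. Away from $N$, the section $\xi$ lies in the $M_z$-th power of the ideal of the closure of $z$, for each $z \in Z$. Finally, in each characteristic $p \nmid N$, every fixed point of an element $\sigma \neq 1$ is the reduction of a point of $Z$ fixed by $\sigma$.

Let $p \nmid N$ have ramification index $e>1$ in $F$, and fix a place of $\overline{\Qq}$ above $p$. Inertia acts on $x$ through a cyclic subgroup $\langle \sigma \rangle$ of $G$ of order $e$, and it acts trivially on the residue field. So the reduction of $x$ is fixed by $\sigma$. It is thus the reduction of some $z \in Z$ with $e_z \geq e$.

Both $x$ and $z$ are defined over $F\Qq_p^{\mathrm{ur}}$, whose maximal ideal has valuation $1/e$. Consequently,
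$$v_p(\xi(x)) \geq \frac{M_z}{e} \geq kn\Big(1-\frac{1}{e}\Big)=k\,v_p(D(y)).$$
The primes dividing $N$ contribute a bounded factor to $D(y)$. So $k\log D(y) \leq \log|\xi(x)|+O(1)$, and \eqref{eq:size} gives the theorem. \qed

\section{Diophantine aspects} \label{sec:dioph}

\subsection{Quadratic twists}

For a non-constant separable $P \in \Zz[T]$, let $\mathcal{N}(P)$ be the set of squarefree integers $d \neq 1$ such that the smooth projective curve $y^2=d\,P(t)$ has a \emph{non-trivial} rational point, that is, one not fixed by $y \mapsto -y$. Then $d \in \mathcal{N}(P)$ if and only if $\Qq(\sqrt{d})$ is a specialization of $\Qq(T)(\sqrt{P(T)})$ \cite[Proposition 2.3]{KL19}. Theorem \ref{thm:intro_1}(d) therefore gives:

\begin{corollary} \label{coro:hyper}
Assume the abc-conjecture. Let $P_1,P_2 \in \Zz[T]$ be non-constant and separable, with $\deg P_2 \geq 19$. If $\mathcal{N}(P_1)$ and $\mathcal{N}(P_2)$ differ by a finite set, then the curves $y^2=P_1(t)$ and $y^2=P_2(t)$ are isomorphic over $\Qq$.
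\end{corollary}

This fails for cubic polynomials. Indeed, take two elliptic curves which are isogenous over $\Qq$ but not isomorphic. Their twists by $d$ have the same rank, and only finitely many twists have a rational torsion point of order greater than 2. So the two sets differ by a finite set.

\subsection{Rational points on surfaces}

The surfaces in Theorem \ref{thm:intro_4} have irregularity zero, because $X_1/G$ and $X_2/G$ are rational. So Faltings' theorem on subvarieties of abelian varieties does not apply to them directly. The abc-conjecture was already known to give non-density on some regular surfaces, through fibrations with multiple fibres \cite{Cam05}. Here it is used on both projections at once, and Theorem \ref{thm:ineq} links the two inequalities. By \S\ref{ssec:simple}, for all but finitely many almost simple groups, the conclusion holds for every pair of regular covers of $\Pp^1$ with that group.

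\end{document}
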